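\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vN}{\operatorname{vN}}

\begin{document}

\title[Absence of zero divisors via conditional expectations]{Absence of zero divisors under full free entropy dimension via conditional expectations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem, due to Mai, Speicher, and Weber and to Charlesworth and Shlyakhtenko, that a non-zero non-commutative polynomial has trivial kernel when it is evaluated in a self-adjoint tuple of maximal non-microstates free entropy dimension. The analytic part of the proof consists in passing to the limit in a single identity, which expresses the module property of a conditional expectation. Neither estimates for non-commutative derivatives nor results from $L^2$-homology are needed.
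\end{abstract}

\maketitle

\section{Introduction}

Voiculescu's non-microstates approach to free entropy \cite{Voi98} attaches to a tuple $X=(X_1,\dots,X_n)$ of self-adjoint non-commutative random variables a Fisher information $\Phi^\ast(X)$ and an entropy $\chi^\ast(X)$. The behavior of the entropy under small semicircular perturbations defines in turn a dimension $\delta^\ast(X)\leq n$. One thinks of the equality $\delta^\ast(X)=n$ as a weak substitute for the existence of a joint density. Accordingly, the ``zero set'' of a non-zero polynomial $P$ should then be negligible, in the sense that the operator $P(X)$ has no kernel.

For free variables without atoms this was established by Shlyakhtenko and Skoufranis \cite{SS15}. Mai, Speicher, and Weber removed the freeness assumption, at first for tuples of finite Fisher information. The result under the hypothesis $\delta^\ast(X)=n$ was then obtained by Shlyakhtenko, in a note which became the joint paper \cite{ChS16} with Charlesworth, and afterwards by a different method in \cite{MSW17}.

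Both proofs lower the degree of $P$ with the help of the implication
\begin{equation}\label{eq:implication}
vP(X)=0\ \text{ and }\ P(X)w=0 \quad\Longrightarrow\quad (v\otimes 1)(\partial_iP)(X)(1\otimes w)=0
\end{equation}
for $v,w$ in the von Neumann algebra generated by $X$, and the difficulty lies in proving it. Two ways of doing so have been used.
\begin{itemize}
\item In \cite{MSW17}, the derivatives $\partial_i$ are treated as unbounded operators. Voiculescu's formula for their adjoints and the norm estimates of Dabrowski \cite{Dab10} lead to an inequality for tuples of finite Fisher information, which involves a projective tensor norm and is then followed along a semicircular perturbation. A matricial version of this argument is given in \cite{MSY18}.
\item In \cite{ChS16}, the tensors in \eqref{eq:implication} are recognized as a Hochschild cycle. This cycle vanishes by a theorem of Connes and Shlyakhtenko \cite[Theorem 4.4]{CoS05}, which bounds the free entropy dimension by the Murray--von Neumann codimension $\Delta$ of the space of cycles. The papers \cite{MSY19,AMST26} draw much stronger conclusions, on rational and meromorphic functions, from the maximality of $\Delta$ or of a variant of it. To get there from $\delta^\ast(X)=n$, they rely on the same theorem.
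\end{itemize}

We will prove \eqref{eq:implication} directly. Let $X^t=X+\sqrt t\,S$ be the semicircular perturbation of $X$, and let $\E_t$ be the conditional expectation onto the von Neumann algebra generated by $X^t$. Full entropy dimension implies that $\E_t[S_i]\to0$ along some sequence $t\to0$. Now $A_t=t^{-1/2}P(X^t)$ belongs to the range of $\E_t$, so that
$$(vA_t)\,\E_t[w]=v\,\E_t[A_tw].$$
The left hand side converges to $vDw$, where $D$ is the derivative of $P$ at $X$ in the direction $S$. The right hand side converges to $0$, because $D$ is linear in $S$. Hence $vDw=0$, and this is a reformulation of \eqref{eq:implication}.

Several of the ingredients come from earlier work. The description of $\Phi^\ast(X^t)$ in terms of $\E_t[S_i]$ is Voiculescu's. Approximating elements of the unperturbed algebra from within the perturbed one, as in Lemma \ref{lem:limits}, goes back to \cite[Section 4]{CoS05}. That the first order term of an exact relation (the case $v=w=1$) lies asymptotically in the perturbed algebra is used, for instance, in \cite{Shl23}. Closest to our argument is the proof of \cite[Proposition 3.9]{MSW17}. There the module property gives $\|P(X^t)\E_t[w]\|_2=O(\sqrt t)$, and this bound is inserted into the inequality mentioned above. Our contribution is the observation that the same quantity is $o(\sqrt t)$ along the chosen sequence, and that this alone yields \eqref{eq:implication}, so that the inequality and everything leading up to it can be dropped. The concluding reduction of the degree is that of \cite{MSW17}, applied as in \cite{ChS16} to a polynomial of minimal degree.

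Section \ref{sec:perturbations} fixes the notation, and Section \ref{sec:zero-divisors} contains the theorem and its proof. For completeness, the appendix reproves Voiculescu's formula for $\Phi^\ast(X^t)$. Thus we assume only textbook facts about von Neumann algebras and freeness.

\section{Conjugate variables and semicircular perturbations}\label{sec:perturbations}

The non-commutative derivatives $\partial_1,\dots,\partial_n$ on the polynomial algebra $\C\langle Z_1,\dots,Z_n\rangle$ are the linear maps given on monomials $m$ by
$$\partial_i m=\sum_{m=m_1Z_im_2}m_1\otimes m_2.$$
Tensors are evaluated in a tuple of operators factor by factor, and they act on operators by $(a\otimes b)\sharp x:=axb$.

We work in a tracial $W^\ast$-probability space $(M,\tau)$, that is, in a von Neumann algebra with a faithful normal tracial state. The norm $\|x\|_2=\tau(x^\ast x)^{1/2}$ satisfies $\|x\|_2\leq\|x\|$ and $\|xyz\|_2\leq\|x\|\|y\|_2\|z\|$. We fix a tuple $X=(X_1,\dots,X_n)$ of self-adjoint elements of $M$ and write $N=\vN(X)$ for the unital von Neumann algebra which it generates. The polynomials in $X$ are $\|\cdot\|_2$-dense in $N$.

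\begin{definition}[\cite{Voi98}, in the formulation of \cite{MSW17}]
The \emph{conjugate relations} for $X$ are the following conditions on $\xi_1,\dots,\xi_n\in L^2(M,\tau)$:
\begin{equation}\label{eq:conjugate}
\tau(\xi_iP(X))=(\tau\otimes\tau)((\partial_iP)(X))\qquad\text{for all $P$ and all $i$}.
\end{equation}
If there is a solution, then its orthogonal projection to $L^2(N,\tau)^n$ is the only solution in that space and is called the \emph{conjugate system} for $X$. The \emph{free Fisher information} $\Phi^\ast(X)$ is $\sum_i\|\xi_i\|_2^2$ for the conjugate system $(\xi_1,\dots,\xi_n)$, and is $\infty$ if there is no solution.
\end{definition}

After passing to a free product, $M$ contains a tuple $S=(S_1,\dots,S_n)$ of free semicircular elements of mean $0$ and variance $1$ which is free from $N$. Splitting $a,b\in N$ into their scalar and centered parts, one obtains from the definition of freeness that
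\begin{equation}\label{eq:covariance}
\tau(S_jaS_ib)=\delta_{i,j}\,\tau(a)\tau(b).
\end{equation}

For $t>0$ we put $X^t:=X+\sqrt t\,S$ and $N_t:=\vN(X^t)$. Multiplying out monomials shows that, for every polynomial $P$,
\begin{equation}\label{eq:Taylor}
P(X^t)=P(X)+\sqrt t\,D_P+O(t),\qquad D_P:=\sum_{i=1}^n(\partial_iP)(X)\sharp S_i,
\end{equation}
in operator norm as $t\searrow0$.

Let $\E_t:M\to N_t$ be the trace-preserving conditional expectation. It is an $N_t$-bimodule map and a contraction in operator norm, and it extends to the orthogonal projection of $L^2(M,\tau)$ onto $L^2(N_t,\tau)$. The link between $\E_t$ and free entropy is the following formula, whose proof is recalled in the appendix.

\begin{lemma}[Corollary 3.9 in \cite{Voi98}]\label{lem:Voiculescu}
For $t>0$, the elements $t^{-1/2}\E_t[S_i]$, $i=1,\dots,n$, form the conjugate system for $X^t$. Hence
\begin{equation}\label{eq:Fisher}
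t\,\Phi^\ast(X^t)=\sum_{i=1}^n\|\E_t[S_i]\|_2^2.
\end{equation}
\end{lemma}

\section{Full free entropy dimension and absence of zero divisors}\label{sec:zero-divisors}

We begin with the statement of the theorem. The definition of $\delta^\ast$ is recalled in Subsection \ref{subsec:dimension}.

\begin{theorem}[\cite{MSW17,ChS16}]\label{thm:main}
Let $X=(X_1,\dots,X_n)$ be a tuple of self-adjoint elements in a tracial $W^\ast$-probability space $(M,\tau)$. Suppose that $\delta^\ast(X)=n$, or merely that
\begin{equation}\label{eq:hypothesis}
\liminf_{t\searrow0}\ t\,\Phi^\ast(X^t)=0.
\end{equation}
If $P\in\C\langle Z_1,\dots,Z_n\rangle$ and $w\in\vN(X)$ satisfy $P(X)w=0$, then $P=0$ or $w=0$.
\end{theorem}

Condition \eqref{eq:hypothesis} is written as $\hat\delta^\star(X)=n$ in \cite{MSW17}, and it is the weakest hypothesis under which the theorem is proved there.

\begin{corollary}
Under the hypothesis of Theorem \ref{thm:main}, the distribution of $P(X)$ has no atoms for any non-constant self-adjoint polynomial $P$.
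\end{corollary}

To see this, apply the theorem to the polynomial $P-\lambda$, for $\lambda\in\R$, and to the spectral projection $w$ of $P(X)$ for the set $\{\lambda\}$.

In Subsection \ref{subsec:dimension} we check that $\delta^\ast(X)=n$ implies \eqref{eq:hypothesis}. Subsection \ref{subsec:reduction} derives \eqref{eq:implication} from \eqref{eq:hypothesis}, and Subsection \ref{subsec:proof} completes the proof.

\subsection{Free entropy dimension and the growth of Fisher information}\label{subsec:dimension}

The non-microstates free entropy and free entropy dimension are
\begin{align*}
\chi^\ast(X)&:=\frac12\int_0^\infty\Big(\frac{n}{1+t}-\Phi^\ast(X^t)\Big)\,dt+\frac n2\log(2\pi e),\\
\delta^\ast(X)&:=n-\liminf_{\epsilon\searrow0}\frac{\chi^\ast(X^\epsilon)}{\log\sqrt\epsilon}.
\end{align*}
The next lemma is an elementary computation, which is also contained in \cite[Lemma 4.1]{CoS05}.

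\begin{lemma}\label{lem:dimension}
If $\delta^\ast(X)=n$, then \eqref{eq:hypothesis} holds.
\end{lemma}

\begin{proof}
Put $f(t):=\Phi^\ast(X^t)$ and $C:=\sum_i\|X_i\|_2^2$. Then
$$\frac{n^2}{C+nt}\leq f(t)\leq\frac nt.$$
The upper bound follows from \eqref{eq:Fisher}. The lower bound is the Cauchy--Schwarz inequality applied to $\sum_i\tau(\xi_iX_i^t)=n$, where $(\xi_1,\dots,\xi_n)$ is the conjugate system for $X^t$.

Variances of free semicircular families add, so the Fisher information of the perturbation of $X^\epsilon$ at time $t$ is $f(\epsilon+t)$. Together with the bounds on $f$, this shows that $\chi^\ast(X^\epsilon)$ is finite for $\epsilon>0$, and that for $0<\epsilon<r$
$$\chi^\ast(X^r)-\chi^\ast(X^\epsilon)=\frac12\int_0^\infty\big(f(\epsilon+t)-f(r+t)\big)\,dt=\frac12\int_\epsilon^rf(t)\,dt.$$
If \eqref{eq:hypothesis} fails, there are $c,r>0$ with $f(t)\geq c/t$ on $(0,r]$. Then
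$$\chi^\ast(X^\epsilon)\leq\chi^\ast(X^r)-c\log\sqrt r+c\log\sqrt\epsilon\qquad\text{for $0<\epsilon<r$}.$$
Dividing by $\log\sqrt\epsilon<0$ and letting $\epsilon\searrow0$ gives $\delta^\ast(X)\leq n-c$.
\end{proof}

\subsection{The reduction argument}\label{subsec:reduction}

Assume \eqref{eq:hypothesis}. By \eqref{eq:Fisher}, there is a sequence of times $t\searrow0$ along which
\begin{equation}\label{eq:noise}
\|\E_t[S_i]\|_2\to0\qquad\text{for $i=1,\dots,n$}.
\end{equation}
All limits in this subsection are taken along this sequence.

\begin{lemma}\label{lem:limits}
For $a,b\in N$ and $i=1,\dots,n$, we have
$$\|\E_t[a]-a\|_2\to0\qquad\text{and}\qquad\|\E_t[aS_ib]\|_2\to0.$$
\end{lemma}

\begin{proof}
Write $a_t:=\E_t[a]$ and $b_t:=\E_t[b]$. Since $a_t$ is the point of $N_t$ closest to $a$, every polynomial $Q$ satisfies
$$\|a-a_t\|_2\leq\|a-Q(X^t)\|_2\to\|a-Q(X)\|_2.$$
The last quantity can be made arbitrarily small, which proves the first claim. As $\|a_t\|\leq\|a\|$, it follows that
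$$\|aS_ib-a_tS_ib_t\|_2\leq\|S_i\|\big(\|a-a_t\|_2\|b\|+\|a\|\|b-b_t\|_2\big)\to0.$$
It therefore suffices to consider $\E_t[a_tS_ib_t]=a_t\E_t[S_i]b_t$. Its $2$-norm is at most $\|a\|\|\E_t[S_i]\|_2\|b\|$, which tends to $0$ by \eqref{eq:noise}.
\end{proof}

\begin{proposition}\label{prop:reduction}
Assume \eqref{eq:hypothesis}. If a polynomial $P$ and elements $v,w\in N$ satisfy $vP(X)=0$ and $P(X)w=0$, then $vD_Pw=0$.
\end{proposition}

\begin{proof}
Put $A_t:=t^{-1/2}P(X^t)$. By \eqref{eq:Taylor} and the assumptions on $v$ and $w$,
$$vA_t\to vD_P\qquad\text{and}\qquad A_tw\to D_Pw\qquad\text{in operator norm}.$$
Since $A_t\in N_t$, we have
\begin{equation}\label{eq:identity}
(vA_t)\,\E_t[w]=v\,\E_t[A_tw].
\end{equation}
By the first claim of Lemma \ref{lem:limits}, the left hand side converges to $vD_Pw$ in $\|\cdot\|_2$. The element $D_Pw$ is a finite sum of terms $aS_ib$ with $a,b\in N$, so the second claim gives
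$$\|\E_t[A_tw]\|_2\leq\|A_tw-D_Pw\|+\|\E_t[D_Pw]\|_2\to0.$$
Thus the right hand side of \eqref{eq:identity} converges to $0$.
\end{proof}

\begin{remark}
It follows from \eqref{eq:covariance} that
$$\|vD_Pw\|_2^2=\sum_{i=1}^n\|(v\otimes1)(\partial_iP)(X)(1\otimes w)\|_2^2.$$
Hence Proposition \ref{prop:reduction} is exactly the implication \eqref{eq:implication}, that is, \cite[Corollary 3.10]{MSW17}. We will not need this tensor form.
\end{remark}

\subsection{Proof of Theorem \ref{thm:main}}\label{subsec:proof}

It remains to turn the relation $vD_Pw=0$ into a polynomial relation of lower degree.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:dimension}, we may assume \eqref{eq:hypothesis}. Fix $0\neq w\in N$, and suppose that $P(X)w=0$ for some $P\neq0$. Choose such a $P$ of minimal degree $d$, and write $P=\sum_mc_m\,m$ as a linear combination of monomials. Clearly $d\geq1$, so there are an index $j$ and a monomial $m_0$ of degree $d-1$ with $c_{Z_jm_0}\neq0$.

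Let $P(X)=u|P(X)|$ be the polar decomposition in $N$. The projection $1-u^\ast u$ onto the kernel of $P(X)$ is non-zero, because this kernel contains the range of $w$. As $\tau$ is a faithful trace, $v:=1-uu^\ast\in N$ satisfies
$$vP(X)=0\qquad\text{and}\qquad\tau(v)=\tau(1-u^\ast u)>0.$$
Proposition \ref{prop:reduction} now gives $vD_Pw=0$. Consider the polynomial
$$R:=\sum_mc_m\sum_{m=m_1Z_jm_2}\tau\big(v\,m_1(X)\big)\,m_2.$$
Its degree is at most $d-1$. Only $m=Z_jm_0$ with $m_1=1$ contributes to the coefficient of $m_0$, which therefore equals $\tau(v)\,c_{Z_jm_0}$. Hence $R\neq0$. On the other hand, \eqref{eq:covariance} yields for every $y\in N$
\begin{align*}
0=\tau(S_j\,vD_Pw\,y)&=\sum_mc_m\sum_{i=1}^n\ \sum_{m=m_1Z_im_2}\tau\big(S_j\,v\,m_1(X)\,S_i\,m_2(X)\,wy\big)\\
&=\tau\big(R(X)wy\big).
\end{align*}
With $y=(R(X)w)^\ast$ we obtain $R(X)w=0$. This contradicts the minimality of $d$.
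\end{proof}

The results of \cite{MSW17} on algebraic relations, including Theorem 2.5 of that paper, are covered by the case $w=1$.

\begin{corollary}
Suppose that $\delta^\ast(X)=n$, or that the conjugate relations for $X$ have a solution. Then $P(X)\neq0$ for every polynomial $P\neq0$. Consequently, each $\partial_i$ induces a derivation on the algebra generated by $X_1,\dots,X_n$.
\end{corollary}

\begin{proof}
In the first case, Theorem \ref{thm:main} applies directly. In the second case, the conjugate system for $X$ also solves the conjugate relations for $X^t$, by Lemma \ref{lem:free-sum} below. Hence $\Phi^\ast(X^t)\leq\Phi^\ast(X)<\infty$ for all $t>0$, so \eqref{eq:hypothesis} holds and the theorem applies again.
\end{proof}

\appendix

\section{Conjugate relations and free cumulants}

The following lemma is due to Voiculescu \cite[Section 3]{Voi98}. We recall its proof by free cumulants, following \cite{NSS02}, in order to make clear that the absence of algebraic relations is not presupposed. For the basic properties of the free cumulants $\kappa_k$ we refer to \cite{NS06}. They extend by continuity to the case where the first argument lies in $L^2(M,\tau)$.

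\begin{lemma}\label{lem:free-sum}
Let $Y$ and $Y'$ be $n$-tuples of self-adjoint elements of $M$ such that $\vN(Y)$ and $\vN(Y')$ are free. Then the conjugate system $(\xi_1,\dots,\xi_n)$ for $Y$, if it exists, solves the conjugate relations for $Y+Y'$.
\end{lemma}

\begin{proof}
On monomials, the conjugate relations for a tuple $Y$ read
$$\tau(\xi_jY_{i_1}\cdots Y_{i_k})=\sum_{l=1}^k\delta_{j,i_l}\,\tau(Y_{i_1}\cdots Y_{i_{l-1}})\,\tau(Y_{i_{l+1}}\cdots Y_{i_k}),\qquad k\geq0.$$
Expand the left hand side by the moment-cumulant formula, and group the non-crossing partitions according to the block containing $\xi_j$. Induction on $k$ then shows that these relations are equivalent to
\begin{equation}\label{eq:cumulants}
\kappa_{k+1}(\xi_j,Y_{i_1},\dots,Y_{i_k})=\begin{cases}\delta_{j,i_1}&\text{if $k=1$},\\0&\text{if $k=0$ or $k\geq2$}.\end{cases}
\end{equation}
Since $\xi_j\in L^2(\vN(Y),\tau)$ and mixed cumulants of free algebras vanish, the left hand side of \eqref{eq:cumulants} is unchanged when $Y$ is replaced by $Y+Y'$.
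\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:Voiculescu}]
The only non-zero cumulants of the family $S$ are $\kappa_2(S_j,S_j)=1$. Hence \eqref{eq:cumulants} holds for $Y=\sqrt t\,S$ and $\xi_j=t^{-1/2}S_j$. By Lemma \ref{lem:free-sum} with $Y'=X$, the elements $t^{-1/2}S_j$ solve the conjugate relations for $X^t$. Their projections $t^{-1/2}\E_t[S_j]$ thus form the conjugate system.
\end{proof}

\end{document}
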